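\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Optimal Structural Stability for Fluid Flows of Mixed Regimes\\ in Porous Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Slightly compressible flows that pass through the pre-Darcy, Darcy and post-Darcy regimes obey a parabolic equation for the pressure which degenerates at both small and large gradients. We study how its solutions depend, uniformly for all time, on the coefficients of the momentum equation. For boundary data in the energy class, we more than double the H\"older exponent found by Celik, Hoang, Ibragimov and Kieu. A family of steady flows shows that the new exponent is the best one that depends only on the dimension and on the lowest and highest powers in the momentum equation. In particular, Lipschitz dependence can fail in this class. For bounded data the dependence is log-Lipschitz, and for regular data it is Lipschitz in the maximum norm. The last two results hold in every dimension and for every degree.
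\end{abstract}

\section{Introduction and the model}\label{intro}

Darcy's law describes a fluid in a porous medium only over an intermediate range of velocities. Slower flows follow power laws of Izbash type, and faster ones follow Forchheimer's equations. Since one reservoir may contain all three regimes, Celik, Hoang, Ibragimov and Kieu \cite{CHIK} proposed a single relation between the velocity $v$ and the pressure $p$:
\begin{equation}\label{law}
g(|v|,\vec a)\,v=-\nabla p,\qquad g(s,\vec a)=\sum_{i=-1}^N a_is^{\alpha_i}.
\end{equation}
Here $N\ge1$, $\alpha_{-1}=-\alpha\in(-1,0)$, $0=\alpha_0<\alpha_1<\dots<\alpha_N$, and
\begin{equation}\label{adm}
a_{-1},a_N>0,\qquad a_0,\dots,a_{N-1}\ge0.
\end{equation}
Put $G(s)=sg(s)$ and $K(\xi)=G^{-1}(\xi)/\xi$, so that $v=-K(|\nabla p|)\nabla p$. The reduced equation for a slightly compressible fluid is then
\begin{equation}\label{peq}
p_t=\nabla\cdot\big(K(|\nabla p|,\vec a)\nabla p\big).
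\end{equation}
The conductivity $K(\xi)$ is of order $\xi^{\beta_1}$ near zero and of order $\xi^{-\beta_2}$ near infinity, where
\[
\beta_1=\frac{\alpha}{1-\alpha},\qquad \beta_2=\frac{\alpha_N}{1+\alpha_N}.
\]

The coefficients $a_i$ are fitted to measurements, so one needs to know how an error in them affects the pressure over long times. Let $p_1,p_2$ solve \eqref{peq} in a bounded open set $U\subset\R^n$, with the same time-dependent Dirichlet data and with coefficient vectors $\vec a^{(1)},\vec a^{(2)}$. Write
\[
P=p_1-p_2,\qquad \ep=|\vec a^{(1)}-\vec a^{(2)}|.
\]
Theorem 5.2 of \cite{CHIK} assumes the \emph{Degree Condition} $\beta_2\le4/(n+2)$. For data that stay bounded in energy norms, it gives
\begin{equation}\label{old}
\|P(t)\|_{L^2}\le\|P(0)\|_{L^2}+C\ep^{\frac1{2+\beta_1}},\qquad
\limsup_{t\to\infty}\|P(t)\|_{L^2}\le C\ep^{\frac1{2+\beta_1}}.
\end{equation}
We know of no later improvement of \eqref{old}.

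Structural stability for Forchheimer flows, where $K(0)>0$, was studied in \cite{HI,HIKS}. For general quasilinear equations, dependence on the nonlinearity was estimated by doubling of variables in \cite{CGL,JK} and by a homotopy argument in \cite{CH}. Recently, Kurkinen and Liu \cite{KL} obtained rates for equations of $p$-Laplace type, including a linear rate for equi-Lipschitz solutions. Their constant depends on the length of the time interval, and their elliptic version requires a strictly monotone zero order term. Equation \eqref{peq} has no such term. Moreover, because $K(0)=0$, its solutions may forget their past only at an algebraic rate. This is the main obstacle to estimates that are uniform in time.

We show that the correct rate depends on the size and regularity of the data. Under the hypotheses of \eqref{old} and for $n\ge3$, the exponent $1/(2+\beta_1)$ can be replaced by
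\begin{equation}\label{thetan}
\theta=\frac{2(n-2)+n\beta_2}{(2+\beta_1)(n-2)+n\beta_2}>\frac2{2+\beta_1}.
\end{equation}
For $n\le2$ it can be replaced by any number less than $1$. For example, when $n=3$, $\alpha=1/2$ and $\alpha_N=1$, the exponent rises from $1/3$ to $7/9$. No larger function of $n,\alpha,\alpha_N$ is admissible if, as in \cite{CHIK}, the constant is to be uniform over subdomains of a fixed ball. For bounded data the rate improves to $\ep\log(1/\ep)$, and for regular data to $\ep$, in both cases without the Degree Condition.

The paper is arranged as follows. Section \ref{presec} collects pointwise inequalities for the flux. In section \ref{boundsec} we estimate the solutions and, in Lemma \ref{tail}, the energy dissipated where the pressure is large. Section \ref{strucsec} is built on a level set inequality of De Giorgi type for $P/\ep$ (Proposition \ref{level}). It leads to the exponent \eqref{thetan} in Theorem \ref{thmA} and to the log-Lipschitz estimate in Theorem \ref{thmB}. In section \ref{lipsec} we prove the Lipschitz estimate (Theorem \ref{thmC}) by a Bernstein-type argument for the linearized equation. Section \ref{optsec} shows that the exponents in Theorems \ref{thmA} and \ref{thmC} are optimal, see Theorem \ref{thmD}, and lists the questions that remain open.

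\section{Basic properties and inequalities}\label{presec}

The exponents $\alpha_i$ are fixed. Coefficient vectors range over a compact set $\mathcal R$ of vectors satisfying \eqref{adm}; by passing to its convex hull we take $\mathcal R$ convex. In this section the positive constants $C,c$ depend only on $n$, the exponents and $\mathcal R$. We write $X\asymp Y$ if $cY\le X\le CY$. Set
\[
r=2-\beta_2,\qquad \gamma=\frac{\alpha_N-\alpha_{N-1}}{1+\alpha_N},\qquad
K_*(\xi)=\frac{\xi^{\beta_1}}{(1+\xi)^{\beta_1+\beta_2}},\qquad \phi(\xi)=K_*(\xi)\xi^2,
\]
\[
A(y)=A(y,\vec a)=K(|y|,\vec a)y,\qquad A_i(y)=A(y,\vec a^{(i)}).
\]
Then $K\asymp K_*$, see \cite[Lemma 2.1]{CHIK}. The function $\xi K_*(\xi)$ is increasing, and
\[
\phi(\xi)\le\min\{\xi^{2+\beta_1},\xi^2,\xi^r\},\qquad \xi^r\le C(1+\phi(\xi)),\qquad |A(y)|^{\frac r{r-1}}\le C\phi(|y|).
\]

\begin{lemma}\label{lemK}
For $\xi>0$ let $e=\xi K_\xi/K$ and $e_i=-K_{a_i}/K$. Then $-\beta_2\le e\le\beta_1$, $0<e_i\le C$ and $|\xi\partial_\xi e_i|\le Ce_i$. In addition:
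\begin{enumerate}
\item[\rm(i)] $e_i\le C\xi^{\beta_1}$ for $i\ge0$. The functions $e-\beta_1$ and $e_{-1}-\frac1{(1-\alpha)a_{-1}}$ are linear combinations of $e_0,\dots,e_N$ with bounded coefficients independent of $\xi$.
\item[\rm(ii)] $|e+\beta_2|+e_{-1}+\dots+e_{N-1}\le C(1+\xi)^{-\gamma}$, and $e_{N-1}\asymp\xi^{-\gamma}$ for $\xi\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s=K\xi$, so that $G(s)=\xi$. Implicit differentiation gives
\[
e_i=\frac{s^{\alpha_i}}{\sum_j(1+\alpha_j)a_js^{\alpha_j}},\qquad e=-\sum_i\alpha_ia_ie_i,\qquad \sum_i(1+\alpha_i)a_ie_i=1,
\]
and $\xi\partial_\xi=(1+e)s\partial_s$. The first assertions follow. For (i), solve the third identity for $e_{-1}$ and use $s^\alpha\asymp\xi^{\beta_1}$ when $\xi\le1$. For (ii), solve it for $e_N$ and use $s^{1+\alpha_N}\asymp\xi$ when $\xi\ge1$.
\end{proof}

Thus $DA(y)$ is symmetric with eigenvalues $K$ and $(1+e)K$, and $|D^2A(y)|\le CK/|y|$. In particular, $A$ is $C^1$ and globally Lipschitz. The next inequalities are standard for operators with Orlicz growth, compare \cite{DE}.

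\begin{lemma}\label{lemA}
For $y,y'\in\R^n$ and $\kappa=K_*(|y|+|y'|)$,
\begin{gather}
(A(y)-A(y'))\cdot(y-y')\ge c\kappa|y-y'|^2,\qquad |A(y)-A(y')|\le C\kappa|y-y'|,\label{mono}\\
\big|\big(A(y)-A(y')-DA(y)(y-y')\big)\cdot y\big|\le C\kappa|y-y'|^2.\label{taylor}
\end{gather}
\end{lemma}
\begin{proof}
Let $\omega=|y|+|y'|$. On the quarter of the segment $[y,y']$ next to the endpoint of larger modulus, the modulus lies between $\omega/4$ and $\omega$. Integrating $DA$ gives the first inequality. If $|y-y'|\le|y|/2$, the modulus is comparable to $\omega$ on the whole segment, and the other two follow from Taylor's formula. Otherwise $\omega\le5|y-y'|$, and it suffices to note that $|A(y)|$, $|A(y')|$ and $|DA(y)y|$ are at most $C\kappa\omega$.
\end{proof}

Given $y_1,y_2\in\R^n$ and $\ep>0$, define
\begin{equation}\label{XY}
z=\frac{y_1-y_2}\ep,\quad F=\frac{A_1(y_1)-A_2(y_2)}\ep,\quad X^2=K_*(|y_1|+|y_2|)|z|^2,\quad Y^2=\phi(|y_1|),
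\end{equation}
with $X,Y\ge0$. Let $\mu=(1+|y_1|)^{-\gamma}$ if $a_N^{(1)}=a_N^{(2)}$, and $\mu=1$ otherwise.

\begin{lemma}[Perturbed monotonicity]\label{lempm}
There is $\ep_0\in(0,1)$ such that, for $\ep\le\ep_0$,
\begin{gather}
F\cdot z\ge cX^2-C\mu^2Y^2,\qquad |A_1(y_1)||z|\le CX(\ep X+Y),\label{pm1}\\
(|F|+|A_1(y_1)|)(|z|+|y_1|)\le C(X^2+Y^2).\label{pm2}
\end{gather}
\end{lemma}
\begin{proof}
Let $\omega=|y_1|+|y_2|$ and $\kappa=K_*(\omega)$. Either $|y_1-y_2|\ge\omega/2$ or $|y_1|\ge\omega/4$. Hence $\sqrt\kappa\,\omega\le C(\ep X+Y)$. Since $|A_1(y_1)|\le C\kappa\omega$, the second inequality in \eqref{pm1} follows. Lemma \ref{lemK} gives $|A_1(y_1)-A_2(y_1)|\le C\ep\mu\kappa\omega$. Applying \eqref{mono} to $A_2$, we obtain
\[
F\cdot z\ge cX^2-C\mu X(\ep X+Y),\qquad |F|\le C\kappa(|z|+\omega).
\]
These imply the remaining assertions.
\end{proof}

\section{The IBVP and estimates of its solutions}\label{boundsec}

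Let $U\subset\R^n$ be bounded and open, and write $\|\cdot\|_s=\|\cdot\|_{L^s(U)}$ and $\|\cdot\|=\|\cdot\|_2$. The initial boundary value problem (IBVP) is
\begin{equation}\label{IBVP}
p_t=\nabla\cdot A(\nabla p)\ \text{ in }U\times(0,\infty),\qquad p=\Psi\ \text{ on }\partial U\times(0,\infty),\qquad p(0)\in L^2(U).
\end{equation}
Throughout, $\Psi\in H^1_{\rm loc}([0,\infty);H^1(U))$, and there is $\M\ge1$ with
\begin{equation}\label{H0}
\|\nabla\Psi(t)\|+\|\Psi_t(t)\|\le\M\quad\text{for a.e. }t>0.
\end{equation}
Let $\bar p=p-\Psi$. By a solution we mean a function with
\[
\bar p\in C([0,\infty);L^2)\cap L^r_{\rm loc}([0,\infty);W^{1,r}_0),\qquad p_t\in L^2_{\rm loc}((0,\infty);L^2),
\]
which satisfies the equation, for a.e. $t$, against all test functions in $W_0^{1,r}\cap L^2$. It exists by the Galerkin method for monotone operators \cite{Lions}; the bound on $p_t$ comes from the test function $t\bar p_t$. Monotonicity also gives uniqueness and the comparison principle. For two solutions $p,\tilde p$ with the same $\vec a$ and $\Psi$, it shows that
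\begin{equation}\label{contr}
t\mapsto\|p(t)-\tilde p(t)\|_s\quad\text{is nonincreasing for }s=2,\infty.
\end{equation}

\noindent\textbf{Notation for constants.} From now on $C,c$ may also depend on $\operatorname{diam}U$, on $\M$, and on the number $\M_0$ in statements where it appears. They never depend on $t$, $T$ or $\ep$. We write $I=[t_0,t_0+T]$, where $t_0\ge0$ and $T\ge1$.

\subsection{Energy estimates}

Part (ii) of the following lemma is essentially \cite[Theorem 3.3]{CHIK}.

\begin{lemma}\label{energy}
{\rm(i)} If $\|\bar p\|\le\M_0$ on $I$, then $\int_I\int_U(\phi(|\nabla p|)+|\nabla p|^r)\,dxdt\le CT$.

{\rm(ii)} Under the Degree Condition, $\|\bar p(t)\|\le\|\bar p(0)\|+C$ and $\limsup_{t\to\infty}\|\bar p(t)\|\le C$.
\end{lemma}
\begin{proof}
Testing with $\bar p$ gives $\frac d{dt}\|\bar p\|^2+c\int_U\phi(|\nabla p|)\,dx\le C(1+\|\bar p\|)$, and (i) follows. Under the Degree Condition $\|\bar p\|\le C\|\nabla\bar p\|_r$. Since $r>1$, we get $\frac d{dt}\|\bar p\|^2+c\|\bar p\|^r\le C$, which proves (ii).
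\end{proof}

\begin{lemma}\label{forget}
Let $p,\tilde p$ be solutions with the same $\vec a$ and $\Psi$, and let $Q=p-\tilde p$. In {\rm(i)} and {\rm(ii)} assume $\|p-\Psi\|,\|\tilde p-\Psi\|\le\M_0$ on $I$.
\begin{enumerate}
\item[\rm(i)] Under the Degree Condition, $\|Q(t_0+T)\|\le CT^{-1/\beta_1}$.
\item[\rm(ii)] If $\|Q(t_0)\|_\infty\le\M_0$, then $\|Q(t_0+T)\|\le CT^{-1/(2+2\beta_1)}$.
\item[\rm(iii)] If $\sup_t\|\bar p(t)\|<\infty$, then $\|Q(t)\|\to0$ as $t\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Lambda(t)=\|1+|\nabla p|+|\nabla\tilde p|\|_r$. By \eqref{mono} and H\"older's inequality,
\[
\frac d{dt}\|Q\|^2\le-c\int_U\frac{|\nabla Q|^{2+\beta_1}\,dx}{(1+|\nabla p|+|\nabla\tilde p|)^{\beta_1+\beta_2}}\le-c\Lambda^{-\beta_1-\beta_2}\|\nabla Q\|_r^{2+\beta_1}.
\]
Lemma \ref{energy}(i) and Jensen's inequality give $\int_I\Lambda^{-\beta_1-\beta_2}dt\ge cT$. In case (i) we use $\|Q\|\le C\|\nabla Q\|_r$. In case (ii) we use $\|Q\|^2\le\M_0\|Q\|_1\le C\|\nabla Q\|_r$. Integration proves both claims. Part (iii) follows from (ii) when $Q(0)$ is bounded, and in general from density and \eqref{contr}.
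\end{proof}

\subsection{Dissipation at high pressure}

Assume the Degree Condition. If $n\ge3$, let $d=n$. If $n\le2$, fix any real $d>2$ with $\beta_2\le4/(d+2)$; constants may then depend on $d$. Put
\begin{equation}\label{tau}
2^*=\frac{2d}{d-2},\qquad r^*=\frac{dr}{d-r},\qquad \tau=\frac{d\beta_2}{d-2},\qquad \theta=\frac{2+\tau}{2+\tau+\beta_1}.
\end{equation}
For $n\ge3$ this $\theta$ is the number \eqref{thetan}. For $n\le2$ it tends to $1$ as $d\to2$. We have $W_0^{1,r}\subset L^{r^*}$ and
\begin{equation}\label{exps}
r^*\ge2,\qquad \Big(1+\frac\tau r\Big)r^*=\frac{2\tau}{2-r}=2^*,\qquad \frac{d\tau}2\le2^*.
\end{equation}
We assume that, for some Lipschitz function $m(t)$ and a.e. $t>0$,
\begin{equation}\label{H1}
|m'(t)|+\|\Psi(t)-m(t)\|_{2^*}+\int_t^{t+1}\|\Psi_t(s)\|_{2^*}^2\,ds\le\M.
\end{equation}

\begin{remark}
In a Lipschitz domain, take for $m(t)$ the mean of $\Psi(t)$. By the Poincar\'e--Sobolev inequality, \eqref{H0} and \eqref{H1} then hold for some $\M$ whenever $\|\nabla\Psi\|$, $\|\Psi_t\|$ and $\int_t^{t+1}\|\nabla\Psi_t\|^2ds$ are bounded. These are the quantities on which the constant in \eqref{old} depends. The function $m$ itself need not be bounded.
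\end{remark}

For a solution $p$ and $M\ge1$, define
\begin{equation}\label{Tdef}
\mathcal T(M)=\int_I\int_{\{|p-m|>M\}}\big(\phi(|\nabla p|)+M\big)\,dxdt.
\end{equation}

\begin{lemma}\label{tail}
Assume the Degree Condition and \eqref{H1}. If $\|\bar p\|\le\M_0$ on $I$, then $\mathcal T(M)\le C(1+TM^{-\tau})$, with $C$ independent of $M$.
\end{lemma}
\begin{proof}
Let $\Xi=1+|\Psi-m|$ and $W=\min\{M,\Xi+|\bar p|\}$. Define
\[
y(t)=\int_U\int_0^{|\bar p|}s\min\{M,\Xi+s\}^\tau\,ds\,dx,\qquad
\mathcal G(t)=1+\int_UW^\tau\big(\phi(|\nabla p|)+|\nabla\bar p|^r\big)dx.
\]
Then $y\asymp\int_U\bar p^2W^\tau dx$, and so $y(t_0)\le CM^\tau$.

Let $V=\min\{M,|\bar p|\}$. Considering the cases $|\bar p|\le\Xi$ and $|\bar p|>\Xi$, we see that
\[
W^{1+\tau/r}+|\bar p|W^{\tau/r}\le C\big(\Xi^{1+\tau/r}+|\bar p|V^{\tau/r}\big).
\]
Sobolev's inequality for $|\bar p|V^{\tau/r}\in W^{1,r}_0$, together with \eqref{exps} and \eqref{H1}, gives
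\begin{equation}\label{sob}
\|W\|_{2^*}^{r+\tau}+\|\bar pW^{\tau/r}\|_{r^*}^r\le C\mathcal G,
\qquad\text{hence}\qquad
y\le C\|\bar p\|^{2-r}\|\bar pW^{\tau/r}\|^r\le C\mathcal G.
\end{equation}

We test the equation with $\bar pW^\tau$. Since $|\bar p|\le W$ where $W<M$, its gradient has the form $W^\tau(b\nabla p+O(|\nabla\Psi|))$ with $1\le b\le1+\tau$. The derivative with respect to $\Xi$ of the inner integral in $y$ is at most $\tau|\bar p|W^\tau$, and $|\Xi_t|\le|\Psi_t|+\M$. Young's inequality therefore yields
\[
y'+c\mathcal G\le C\int_UW^\tau(1+|\nabla\Psi|^r)\,dx+C\int_U(1+|\Psi_t|)|\bar p|W^\tau dx+C.
\]
Let $h(t)=1+\|\Psi_t\|_{2^*}^2$. By H\"older's inequality and \eqref{exps}, the first integral is at most $C\|W\|_{2^*}^\tau$. The second is at most
\[
C(hy)^{1/2}\|W^{\tau/2}\|_d\le\delta hy+C_\delta\|W\|_{2^*}^\tau\qquad\text{for any }\delta>0.
\]
By \eqref{sob}, $\|W\|_{2^*}^\tau\le C\mathcal G^{\tau/(r+\tau)}$, which can be absorbed. Thus
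\begin{equation}\label{yode}
y'+c_1\mathcal G\le\delta hy+C_\delta,
\end{equation}
with $c_1>0$ independent of $\delta$.

Now $y\le C\mathcal G$ and $\int_s^th\le(1+\M)(1+t-s)$. For a small fixed $\delta$, Gronwall's inequality gives $y(t)\le C(M^\tau e^{-c(t-t_0)}+1)$ on $I$. Hence $\int_Ihy\,dt\le C(M^\tau+T)$, and \eqref{yode} gives the same bound for $\int_I\mathcal G\,dt$. Finally, $W=M$ where $|p-m|>M$, and $\int_UW^{1+\tau}dx\le C\mathcal G$ by \eqref{sob}. Therefore $M^\tau\mathcal T(M)\le C\int_I\mathcal G\,dt$.
\end{proof}

\section{Structural stability}\label{strucsec}

Let $p_1,p_2$ solve \eqref{IBVP} with the same $\Psi$ and with coefficient vectors $\vec a^{(1)}\ne\vec a^{(2)}$ in $\mathcal R$. Put $w=P/\ep$, and define $F,X,Y$ by \eqref{XY} with $y_i=\nabla p_i$. Then $z=\nabla w$ and $w_t=\nabla\cdot F$. For $k\ge0$, let
\[
\mathcal E(k)=\sup_{t\in I}\|(|w|-k)_+\|^2+\int_I\int_{\{|w|>k\}}(X^2+Y^2)\,dxdt.
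\]

The perturbation supplies energy at the rate $Y^2$, which is also the rate at which $p_1$ dissipates energy. We exploit this by using a Lyapunov functional that involves both $w$ and $p_1$.

\begin{proposition}\label{level}
Let $\ep\le\ep_0$, $p_1(t_0)=p_2(t_0)$ and $\|\bar p_1\|\le\M_0$ on $I$. Let $m(t)$ be Lipschitz with $|m'|\le\M$, and define $\mathcal T$ by \eqref{Tdef} with $p=p_1$. Then $\mathcal E(0)\le CT$, and
\begin{equation}\label{cacc}
\mathcal E(k+h)\le\frac{CM}h\,\mathcal E(k)+C\mathcal T(M)\qquad\text{for all }k\ge0,\ h\ge M\ge\M.
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{pm1}, $\frac d{dt}\|w\|^2+c\int_UX^2dx\le C\int_UY^2dx$. Lemma \ref{energy}(i) gives $\mathcal E(0)\le CT$.

To handle a drifting $m$, let $\tilde m$ solve
\[
\tilde m'=(|m-\tilde m|-M)_+\sgn(m-\tilde m),\qquad \tilde m(t_0)=m(t_0).
\]
Then $|m-\tilde m|\le M+\M\le2M$ and $|\tilde m'|\le\M$. Put $u=p_1-\tilde m$ and $\Sigma=\{|p_1-m|>M\}$. If $\tilde m'>0$, then $m-\tilde m>M$, and if $\tilde m'<0$, then $m-\tilde m<-M$. Consequently,
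\begin{equation}\label{lazy}
|u|\le3M\quad\text{and}\quad\tilde m'u\ge0\qquad\text{outside }\Sigma.
\end{equation}

Choose a smooth $b\ge0$ such that $b(s)=s^2/2$ for $|s|\le3M$, and $b\le CM^2$, $|b'|\le CM$, $|b''|\le C$ on $\R$. Choose a smooth even $\chi$ with values in $[0,1]$ such that $\chi=0$ on $[0,k]$, $\chi=1$ on $[k+h,\infty)$, $|\chi'|\le C/h$ and $|\chi''|\le C/h^2$. Let $\Phi''=\chi$ and $\Phi(0)=\Phi'(0)=0$. For a constant $\Lambda$ to be fixed, set
\[
\eta(w,u)=\Phi(w)+\Lambda\chi(w)b(u).
\]
The derivatives $\eta_w,\eta_u$ are Lipschitz and vanish when $w=0$, so they are admissible test functions. With $A_1=A_1(\nabla p_1)$, we obtain
\begin{multline*}
-\frac d{dt}\int_U\eta\,dx=\int_U\big(\chi F\cdot\nabla w+\Lambda\chi b''A_1\cdot\nabla p_1+\Lambda\chi b'\tilde m'\big)dx\\
+\Lambda\int_U\big(\chi''b\,F\cdot\nabla w+\chi'b'(F\cdot\nabla p_1+A_1\cdot\nabla w)\big)dx.
\end{multline*}
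By \eqref{pm1} and \eqref{lazy}, the first integrand is at least
\[
\chi\big(cX^2-CY^2+c\Lambda Y^2\big)-C\Lambda\ind_\Sigma(Y^2+M).
\]
Fix $\Lambda$ so that $c\Lambda\ge C+1$. By \eqref{pm2}, the second integrand is at most $C(M/h)\ind_{\{|w|>k\}}(X^2+Y^2)$ in absolute value. Since $\eta=0$ at time $t_0$ and $\eta\ge\frac12(|w|-k-h)_+^2$, integration in time gives \eqref{cacc}.
\end{proof}

\begin{theorem}\label{thmA}
Assume the Degree Condition, \eqref{H0} and \eqref{H1}, and let $\theta$ be given by \eqref{tau}.
\begin{enumerate}
\item[\rm(i)] If $\|\bar p_1(0)\|\le\M_0$, then
\[
\|P(t)\|\le\|P(0)\|+C\ep^\theta\qquad\text{for all }t\ge0.
\]
\item[\rm(ii)] For arbitrary initial data, $\limsup_{t\to\infty}\|P(t)\|\le C\ep^\theta$, with $C$ independent of the initial data.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) By \eqref{contr} we may assume $p_2(0)=p_1(0)$. Lemma \ref{energy}(ii) bounds $\|\bar p_1\|$ and $\|\bar p_2\|$ for all time, so we may also assume $\ep\le\ep_0$.

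Fix $I$. Let $\tilde p$ be the solution for $t\ge t_0$ with coefficients $\vec a^{(2)}$ and $\tilde p(t_0)=p_1(t_0)$. We apply Proposition \ref{level} to the pair $p_1,\tilde p$. Take $M_j=2^j\M$, $k_0=0$ and $k_{j+1}=k_j+LM_j$, where $L$ is a large constant. By \eqref{cacc} and Lemma \ref{tail},
\[
\mathcal E(k_{j+1})\le2^{-1-\tau}\mathcal E(k_j)+C(1+2^{-j\tau}T).
\]
Since $\mathcal E(0)\le CT$, induction gives $\mathcal E(k_j)\le C(1+2^{-j\tau}T)$. Also $k_j\le C2^j$. Choosing $j$ with $2^j\asymp T^{1/(2+\tau)}$, we find
\begin{equation}\label{finite}
\sup_I\|p_1-\tilde p\|\le C\ep\big(k_j+\mathcal E(k_j)^{1/2}\big)\le C\ep T^{\frac1{2+\tau}}.
\end{equation}

Let $T=\ep^{-\beta_1\theta}$, so that $\ep T^{1/(2+\tau)}=T^{-1/\beta_1}=\ep^\theta$. For $t\le T$, the claim is \eqref{finite} with $t_0=0$. For $t>T$, take $t_0=t-T$. Then \eqref{finite} and Lemma \ref{forget}(i) give
\[
\|P(t)\|\le\|p_1(t)-\tilde p(t)\|+\|\tilde p(t)-p_2(t)\|\le C\ep^\theta.
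\]

(ii) By Lemmas \ref{energy}(ii) and \ref{forget}(iii), the limit superior does not depend on the initial data. Take $p_1(0)=p_2(0)=\Psi(0)$ and apply (i).
\end{proof}

In (ii) the hypotheses on $\Psi$ are needed only for large $t$, since the initial time may be moved. For bounded data we gain almost a full power of $\ep$, with no restriction on $n$, $\alpha_N$ or $\partial U$.

\begin{theorem}\label{thmB}
Assume \eqref{H0} and $|\Psi|\le\M$.
\begin{enumerate}
\item[\rm(i)] If $|p_1(0)|\le\M$, then
\[
\|P(t)\|\le\|P(0)\|+C\ep\log(2+1/\ep)\qquad\text{for all }t\ge0.
\]
\item[\rm(ii)] For arbitrary initial data, $\limsup_{t\to\infty}\|P(t)\|\le C\ep\log(2+1/\ep)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume $p_2(0)=p_1(0)$ and define $\tilde p$ as above. All three solutions are bounded by $\M$, by comparison, so we may assume $\ep\le\ep_0$. With $m=0$ and $M=\M$ we have $\mathcal T(M)=0$. For a large constant $h$, \eqref{cacc} gives $\mathcal E(jh)\le C2^{-j}T$. Taking $j=\lceil\log_2T\rceil$, we get
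\[
\sup_I\|p_1-\tilde p\|\le C\ep(1+\log T).
\]
Now let $T=\ep^{-2-2\beta_1}$ and conclude as in Theorem \ref{thmA}, using parts (ii) and (iii) of Lemma \ref{forget}.
\end{proof}

\section{Lipschitz stability for regular data}\label{lipsec}

In this section $U$ satisfies the exterior ball condition with a radius $R_0$, on which the constants may depend. Convex domains and $C^{1,1}$ domains are examples. We assume that $\Psi$ is defined on $\R^n\times[0,\infty)$ and that
\begin{equation}\label{H2}
|\nabla\Psi|+|\nabla^2\Psi|+|\Psi_t|\le\M\quad\text{a.e.}
\end{equation}
Neither the Degree Condition nor a bound on $\Psi$ itself is required.

\begin{theorem}\label{thmC}
Assume \eqref{H2}.
\begin{enumerate}
\item[\rm(i)] If $p_1(0)$ is $\M$-Lipschitz on $\overline U$ and equals $\Psi(0)$ on $\partial U$, then for $s=2,\infty$,
\[
\|P(t)\|_s\le\|P(0)\|_s+C\ep\qquad\text{for all }t\ge0.
\]
\item[\rm(ii)] For arbitrary initial data, $\limsup_{t\to\infty}\|P(t)\|\le C\ep$.
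\end{enumerate}
\end{theorem}

We differentiate along a path of coefficients, as in \cite{CH}. A dilation cancels the part of the resulting source that is largest where the gradient is small. The rest is dominated by a weighted convex function of the gradient. This last step is a form of Bernstein's method, and was suggested by Caffarelli's sup-convolutions with variable radius \cite{Caf}.

\begin{proof}
By \eqref{contr}, for (i) it suffices to show that $|P|\le C\ep$ when $p_2(0)=p_1(0)$. Assume $0\in U$. For $\lambda\in[0,1]$ and small $\delta>0$, put
\[
\vec b=(1-\lambda)\vec a^{(1)}+\lambda\vec a^{(2)},\qquad \delta_\lambda=\delta\,b_{-1}^{1/(2-\alpha)},\qquad \omega=(|y|^2+\delta_\lambda^2)^{1/2},\qquad A^\lambda(y)=K(\omega,\vec b)y.
\]
Below, $K,e,e_i$ are evaluated at $(\omega,\vec b)$. The matrix $B=D_yA^\lambda=K(\mathrm{Id}+e\,y\otimes y/\omega^2)$ has its eigenvalues in $[(1-\beta_2)K,(1+\beta_1)K]$, and $|D_yB|\le CK/\omega$. Let $u=u^\lambda$ solve \eqref{IBVP} with flux $A^\lambda$ and initial value $p_1(0)$. Constants are independent of $\lambda$ and $\delta$ unless we say otherwise.

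\medskip\noindent\textbf{Step 1: a gradient bound.}
Let $B_{R_0}(x_*)$ be an exterior ball touching $\partial U$, and let $\zeta=R_0^{-k}-|x-x_*|^{-k}$. For a large fixed $k$, we have $|\nabla\zeta|\asymp1$ and $\operatorname{tr}(B(y)\nabla^2\zeta)\le-cK$ in $U$, for every $y$. For large $\Lambda$, the gradient of $\Psi+\Lambda\zeta$ is comparable to $\Lambda$. Hence
\[
\nabla\cdot A^\lambda(\nabla\Psi+\Lambda\nabla\zeta)\le K(C-c\Lambda)\le-c\Lambda^{1-\beta_2}\le\Psi_t.
\]
Also $|p_1(0)-\Psi(0)|\le2\M\dist(x,\partial U)\le\Lambda\zeta$. Comparison with $\Psi\pm\Lambda\zeta$, for all such balls, gives
\begin{equation}\label{barrier}
|u-\Psi|\le C\dist(x,\partial U).
\end{equation}
It follows that $|u(x+h,t)-u(x,t)|\le C|h|$ near the boundary of $U\cap(U-h)$, and the same is true at $t=0$. Comparing $u$ with its translate, we obtain $|\nabla u|\le C$. In particular, $\omega\le C$ when $y=\nabla u$.

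\medskip\noindent\textbf{Step 2: linearization.}
Fix $\delta$ and a finite time interval. By Step 1 the equation is uniformly parabolic. So $u^\lambda$ is smooth in the interior, with local bounds independent of $\lambda$. The quotients $(u^{\lambda'}-u^\lambda)/(\lambda'-\lambda)$ vanish on the parabolic boundary. They solve linear uniformly parabolic equations in divergence form with bounded coefficients, whose sources are divergences of bounded fields. By the De Giorgi--Nash estimates up to the boundary \cite[Chapter III, Theorems 7.1 and 10.1]{LSU}, they are bounded and equicontinuous. The measure density condition needed there follows from the exterior balls.

By the interior Schauder estimates, every sequence $\lambda'\to\lambda$ thus has a subsequence along which the quotients converge uniformly to a function $w$, smooth in the interior. It vanishes on the parabolic boundary and satisfies
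\[
\mathcal Lw=-\nabla\cdot(\partial_\lambda A^\lambda)(\nabla u),\qquad\text{where}\quad \mathcal Lw=\nabla\cdot(B(\nabla u)\nabla w)-w_t.
\]
We claim that every such limit satisfies $|w|\le C\ep$, with $C$ independent of $\delta$ and of the time interval.

\medskip\noindent\textbf{Step 3: a dilation.}
Let primes denote derivatives in $\lambda$, and let $\nu=-b_{-1}'/((2-\alpha)b_{-1})$. Then $|\nu|\le C\ep$ and $\delta_\lambda'=-\nu\delta_\lambda$, so that
\[
\partial_\lambda A^\lambda=-K\Big(\sum_ib_i'e_i+\nu e\,\frac{\delta_\lambda^2}{\omega^2}\Big)y.
\]
Differentiating the equation in $x$ gives $\mathcal Lu_{x_k}=0$ and
\[
\mathcal L(x\cdot\nabla u)=\nabla\cdot\big(A^\lambda(\nabla u)+B\nabla u\big)=\nabla\cdot\Big(K\Big(2+e\,\frac{|\nabla u|^2}{\omega^2}\Big)\nabla u\Big).
\]
Therefore $W=w+\nu x\cdot\nabla u$ satisfies
\[
\mathcal LW=\nabla\cdot\big(K\sigma(\omega)\nabla u\big),\qquad \sigma=\sum_ib_i'e_i+\nu(2+e).
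\]
Since $2+\beta_1=(2-\alpha)/(1-\alpha)$, we have $b_{-1}'/((1-\alpha)b_{-1})+\nu(2+\beta_1)=0$. By Lemma \ref{lemK}(i), $\sigma$ is then a linear combination of $e_0,\dots,e_N$ with coefficients $O(\ep)$. Hence $|\sigma|+|\omega\partial_\omega\sigma|\le C\ep\omega^{\beta_1}$, and
\begin{equation}\label{LW}
|\mathcal LW|\le C_1\ep K\omega^{\beta_1}|\nabla^2u|.
\end{equation}

\medskip\noindent\textbf{Step 4: a bounded subsolution.}
Let $H(y)=\omega^{1+\beta_1}$. Then $D^2H\ge c\omega^{\beta_1-1}\mathrm{Id}$. Because $\mathcal Lu_{x_k}=0$, the function $H=H(\nabla u)$ satisfies
\[
\mathcal LH=\sum_{k,l}H_{y_ky_l}\,B\nabla u_{x_k}\cdot\nabla u_{x_l}\ge cK\omega^{\beta_1-1}|\nabla^2u|^2.
\]
Let $\Theta=(\Lambda+|x|^2)H$. For a large constant $\Lambda$,
\begin{align*}
\mathcal L\Theta&=(\Lambda+|x|^2)\mathcal LH+4Bx\cdot\nabla H+2H\,\nabla\cdot(Bx)\\
&\ge K\omega^{\beta_1-1}\big(c\Lambda|\nabla^2u|^2-C\omega|\nabla^2u|+c\omega^2\big)\ge K\omega^{\beta_1}|\nabla^2u|.
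\end{align*}
By \eqref{LW}, $\mathcal L(\pm W+C_1\ep\Theta)\ge0$. By Step 1, $0\le\Theta\le C$ and $|W-w|\le C\ep$. So the upper limit of $\pm W+C_1\ep\Theta$ at the parabolic boundary is at most $C\ep$. The maximum principle gives $|W|\le C\ep$, which proves the claim.

\medskip\noindent\textbf{Step 5: conclusion.}
The Dini derivatives of the continuous function $\lambda\mapsto u^\lambda(x,t)$ are bounded by $C\ep$. Thus $|u^1-u^0|\le C\ep$. The vector $A^\lambda(y)$ consists of the first $n$ components of the flux $A$ on $\R^{n+1}$ at the point $(y,\delta_\lambda)$. As that flux is Lipschitz, $|A^\lambda(y)-A(y,\vec b)|\le C\delta$. Monotonicity gives
\[
\frac d{dt}\|u^0-p_1\|^2\le C\delta\|\nabla u^0-\nabla p_1\|_1,
\]
and likewise for $u^1-p_2$. Letting $\delta\to0$ proves (i).

By \eqref{barrier}, the solutions with initial value $\Psi(0)$ have $|\bar p_i|\le C$. Hence (ii) follows from (i) and Lemma \ref{forget}(iii).
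\end{proof}

\section{Optimality of the exponents}\label{optsec}

The rate in Theorem \ref{thmC} is attained. In the unit ball $B_1$ with $\Psi=t$, the function
\[
p(x,t)=t-\int_{|x|}^1G(\varrho/n,\vec a)\,d\varrho
\]
is a solution, because $A(\nabla p)=x/n$. It is affine in $\vec a$. So if only one coefficient is changed, $\|P(t)\|$ is a fixed positive multiple of $\ep$ for all $t$.

We turn to Theorem \ref{thmA}. Let $n\ge3$ and $\tau=n\beta_2/(n-2)$. Let $\vec a^{(1)}=(1,\dots,1)$, and let $\vec a^{(2)}$ be obtained from it by adding $\ep$ to $a_{N-1}$.

\begin{theorem}\label{thmD}
Suppose $\gamma<(n-2)/n$, and put
\[
\theta_\gamma=\frac{2+\tau}{2+\tau+\beta_1\big(1-\frac{n\gamma}{n-2}\big)}<1.
\]
Along a sequence $\ep\to0$, there are smooth domains $U\subset B_1$ and time-independent data $\Psi\in C_c^\infty(B_1)$, with $\|\Psi\|_{H^1(B_1)}\to0$, whose steady states satisfy
\[
\|p_1-p_2\|\ge\ep^{\theta_\gamma+o(1)}.
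\]
\end{theorem}

For small $\ep$ these data satisfy \eqref{H0} and \eqref{H1} with $m=0$ and $\M=1$. Given $n,\alpha,\alpha_N$, take $N=2$ and let $\alpha_1\uparrow\alpha_2$. Then $\gamma\to0$ and $\theta_\gamma\to\theta$. Hence \emph{$\theta$ is the largest exponent depending only on $n,\alpha,\alpha_N$ for which Theorem \ref{thmA}{\rm(ii)} holds.} Lipschitz dependence already fails for $n=3$, $N=1$ and $\alpha_1<1/2$.

In the example, injection and production wells alternate around a circle. For $\vec a^{(1)}$ their fluxes cancel exactly. The two kinds of wells have different radii, so they respond differently to a change of $a_{N-1}$.

We use Lieberman's interior estimates \cite[Theorems 1.2, 1.7 and Lemma 5.1]{Lie} in the following form. If $\nabla\cdot A(\nabla u)=0$ in a ball $B_\varrho$, then
\begin{equation}\label{lieb}
\varrho\sup_{B_{\varrho/2}}|\nabla u|+\varrho^{1+\sigma}[\nabla u]_{C^\sigma(B_{\varrho/2})}\le C\Big(\varrho^{-n}\int_{B_\varrho}u^2dx\Big)^{1/2}.
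\end{equation}
Here $C$ and $\sigma\in(0,1)$ depend only on $n$ and on the bounds $1-\beta_2\le1+e\le1+\beta_1$, which are invariant under rescaling of $x$ and $u$.

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $M\to\infty$ be a parameter. Define
\[
L=\lfloor\log^2M\rfloor,\qquad \ell=\frac1{2L},\qquad M^2\rho^{n-2}=\ell^2,\qquad f=\rho^{n-1}(M/\rho)^{r-1},\qquad \mu_0=(M/\rho)^{-\gamma},
\]
\[
\ep=\mu_0^{-1}M^{-1-(2+\tau)/\beta_1}.
\]
Then $\ell=M^{o(1)}$, $f=M^{-1-\tau+o(1)}$ and $\mu_0=M^{-n\gamma/(n-2)+o(1)}$. In particular, $\mu_0\to0$, $M\mu_0\to\infty$ and $\ep\to0$. It suffices to prove that
\begin{equation}\label{goal}
\|P\|\ge M^{-(2+\tau)/\beta_1+o(1)},
\end{equation}
since the right-hand side equals $\ep^{\theta_\gamma+o(1)}$.

\medskip\noindent\textbf{Step 1: a balanced flow.}
Let $z_j=\frac12(\cos\frac{j\pi}L,\sin\frac{j\pi}L,0,\dots,0)$ for $0\le j<2L$, and
\[
R(\varrho)=\int_\varrho^2G(fs^{1-n},\vec a^{(1)})\,ds.
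\]
The function $R(|x-z_j|)$ solves $\nabla\cdot A_1(\nabla u)=0$ away from $z_j$. Let $u$ solve this equation in $\Omega=B_1\setminus\bigcup_j\overline B_\rho(z_j)$, with $u=0$ on $\partial B_1$ and $u=(-1)^jR(\rho)$ on $\partial B_\rho(z_j)$.

By uniqueness, $u$ is odd across the sides of the wedge
\[
\mathcal W=\{x\in\Omega:|\arg(x_1+ix_2)|<\pi\ell\}
\]
and of its rotated copies. So it is enough to study $u$ in $\mathcal W$. Note that $B_\ell(z_0)\cap\Omega\subset\mathcal W$, and that $|x_2|\le\pi\ell$ in $\mathcal W$. With $\varrho=|x-z_0|$, comparison gives
\begin{equation}\label{sand}
(R(\varrho)-R(\ell))_+\le u\le R(\varrho)\qquad\text{in }\mathcal W.
\end{equation}
Since $G(s)\asymp s^{1-\alpha}$ for $s\le1$, both $R(\ell/4)$ and $h:=R(\ell/2)-R(\ell)$ equal $f^{1-\alpha}M^{o(1)}$. In particular they tend to zero.

Next we show that
\begin{equation}\label{decay}
|u|\le Ce^{-c/\ell}\qquad\text{for }|x|\ge5/8.
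\end{equation}
Let $\Gamma(s)=\sup\{u(x):x\in\mathcal W,\ |x-z_0|\ge s\}$ for $s\ge\ell$, and let $C_0=n(1+\beta_1)/(1-\beta_2)$. If $x^0\in\mathcal W$ and $|x^0-z_0|\ge s+D\ell$, then
\[
\Gamma(s)(D\ell)^{-2}\big(|x-x^0|^2+C_0(\pi^2\ell^2-x_2^2)\big)
\]
is a supersolution which dominates $u$ on the boundary of $\mathcal W\cap B_{D\ell}(x^0)$. With $D^2=2C_0\pi^2$, we get $\Gamma(s+D\ell)\le\Gamma(s)/2$. Since $\Gamma(\ell)\le1$, iteration gives \eqref{decay}.

\medskip\noindent\textbf{Step 2: the flow near a well.}
Let $\varrho_1=f^{1/(n-1)}=o(\ell)$ and $k=(n-r)/(r-1)$. By dominated convergence, $R(\varrho_1)\to0$. For $\varrho\le\varrho_1$, we have $|R'(\varrho)|\asymp(M/\rho)(\rho/\varrho)^{k+1}$. Hence, wherever $R(\varrho)\ge1$, we have $\varrho\le\varrho_1$ and
\[
R(\varrho)\asymp\varrho|R'(\varrho)|\asymp M(\rho/\varrho)^k.
\]

Let $x\in\mathcal W$ satisfy $u(x)\ge1$ and $\varrho\ge2\rho$. Apply \eqref{lieb} in $B_{\varrho/2}(x)$ to both $u$ and $R$. By \eqref{sand}, these two functions differ by at most $R(\ell)=o(1)$. Interpolation therefore gives $|\nabla u-\nabla R|=o(1)R(\varrho)/\varrho$ at $x$. Thus $u$ is strictly decreasing in $\varrho$ at such points.

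Let $M_-=R(3\rho)\asymp M$. By \eqref{sand}, $u>M_-$ where $\varrho\le2\rho$. We conclude that
\begin{equation}\label{profile}
|\nabla u|\asymp\frac M\rho\Big(\frac{|u|}M\Big)^{\frac{n-1}{n-r}}\quad\text{and}\quad|\nabla u|\ge1\qquad\text{where }1\le|u|\le M_-.
\end{equation}

Let $Y^2=\phi(|\nabla u|)$. Test the equation in $\mathcal W$ with $\int_0^u\varphi$, where $\varphi$ is bounded and has mean zero on $(0,R(\rho))$. This shows that $u$ pushes the measure $A_1(\nabla u)\cdot\nabla u\,dx$ forward to a constant multiple of Lebesgue measure. By symmetry there is $f_*>0$ such that
\begin{equation}\label{coarea}
\int_\Omega\varphi(u)Y^2dx\asymp f_*\int_{-R(\rho)}^{R(\rho)}\varphi(s)\,ds\qquad\text{for all Borel }\varphi\ge0.
\end{equation}
The set $\{M_-/2<u<M_-\}$ has measure at least $c\rho^n$, and $Y^2\asymp(M/\rho)^r$ on it. Hence $f_*\ge cf$.

Let $\mu=(1+|\nabla u|)^{-\gamma}$ and $\gamma_1=\gamma(n-1)/(n-r)$. Our hypothesis gives $0<\gamma_1<1$. By \eqref{profile}, $\mu\asymp\mu_0(|u|/M)^{-\gamma_1}$ where $1\le|u|\le M_-$. Where $|u|<1$ we use $\mu\le1$ and $M\mu_0\to\infty$. Then \eqref{coarea} yields, for each fixed $\vartheta\in(0,1)$ and all large $M$,
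\begin{gather}
\int_{\{|u|<M_-\}}\mu Y^2dx\le Cf_*M\mu_0,\qquad \int_{\{1<u<\vartheta M_-\}}\mu Y^2dx\ge c\vartheta^{1-\gamma_1}f_*M\mu_0,\label{mu1}\\
\int_{\{|u|<M_-\}}\mu^2Y^2dx=o(f_*M\mu_0),\label{mu2}
\end{gather}
with $C,c$ independent of $\vartheta$. For \eqref{mu2}, apply dominated convergence to $s^{-\gamma_1}\min\{1,\mu_0s^{-\gamma_1}\}$.

\medskip\noindent\textbf{Step 3: the domain and the data.}
For a small constant $\vartheta$, fixed in Step 4, let
\[
M_+=\vartheta M_-,\qquad U=\{x\in\Omega:-M_-<u(x)<M_+\}.
\]
By Step 2, $U$ is the ball $B_1$ with $2L$ disjoint star-shaped holes removed, the $j$-th lying in $B_{C_\vartheta\rho}(z_j)$. The holes are smooth, since $u$ is smooth where $\nabla u\ne0$.

Let $\Psi$ be a sum of standard bump functions supported in the balls $B_{2C_\vartheta\rho}(z_j)$. On $B_{C_\vartheta\rho}(z_j)$ it equals $M_+$ for even $j$ and $-M_-$ for odd $j$. Then
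\[
\|\Psi\|_{H^1(B_1)}^2\le C(\vartheta)LM^2\rho^{n-2}\to0.
\]
The steady state for $\vec a^{(1)}$ is $p_1=u|_U$. The steady state $p_2$ satisfies $|p_2|\le M_-$. Define $w,F,X$ as in section \ref{strucsec}. Testing $\nabla\cdot F=0$ with $w$ and using \eqref{pm1} and \eqref{mu2}, we get
\begin{equation}\label{small}
\int_U(X^2+\mu^2Y^2)\,dx=o(f_*M\mu_0).
\end{equation}

\medskip\noindent\textbf{Step 4: the imbalance of the fluxes.}
Let $S=\ep^{-1}(A_1(\nabla u)-A_2(\nabla u))\cdot\nabla u$. By Lemma \ref{lemK}(ii), $0\le S\le C\mu Y^2$, and $S\ge c\mu Y^2$ where $|\nabla u|\ge1$. The same lemma gives
\[
DA_2(\nabla u)\nabla u=(r-1+O(\mu))A_1(\nabla u).
\]
Together with \eqref{taylor} and the second inequality in \eqref{pm1}, this implies
\begin{equation}\label{ident}
F\cdot\nabla u=S+(r-1)A_1(\nabla u)\cdot\nabla w+O(X^2+\mu^2Y^2).
\end{equation}

Let $Z(s)$ be the average of $\min\{1-t/M_+,\,1+t/M_-\}$ over $t\in[s-h,s+h]$. Then $Z$ vanishes at $M_+$ and at $-M_-$. Moreover, $Z'=-1/M_+$ on $(h,\infty)$ and $-1/M_+\le Z'\le1/M_-$ everywhere. Let $\chi\in C_c^\infty(B_{7/8})$ satisfy $0\le\chi\le1$ and $\chi=1$ on $B_{3/4}$. By \eqref{decay}, $\chi=1$ where $|u|>1$. Hence \eqref{mu1} gives
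\begin{equation}\label{main}
-\int_U\chi Z'(u)S\,dx\ge(c\vartheta^{-\gamma_1}-C)f_*\mu_0\ge f_*\mu_0,
\end{equation}
once $\vartheta$ is fixed small enough. From here on, constants may depend on $\vartheta$. In particular, $|Z'|\le C/M$ and $|Z''|\le C\ind_{(-h,h)}/(hM)$.

Test $\nabla\cdot F=0$ with $\chi Z(u)$, and test $\nabla\cdot A_1(\nabla u)=0$ with $\chi Z'(u)w$. We obtain
\begin{align*}
\int_U\chi Z'F\cdot\nabla u\,dx&=-\int_UZF\cdot\nabla\chi\,dx,\\
\int_U\chi Z'A_1(\nabla u)\cdot\nabla w\,dx&=-\int_Uw\,A_1(\nabla u)\cdot(\chi Z''\nabla u+Z'\nabla\chi)\,dx.
\end{align*}
Multiply \eqref{ident} by $\chi Z'(u)$, integrate, and insert these identities. By \eqref{small}, the error term contributes $o(f_*\mu_0)$. Using \eqref{main}, $f_*\ge cf$ and $|PZ'|\le C$, we arrive at
\begin{equation}\label{last}
c\ep\mu_0f\le\frac1{hM}\int_{\{|u|<h\}}\chi|P|Y^2dx+\int_{B_{7/8}\setminus B_{3/4}}\big(|A_1(\nabla p_1)|+|A_2(\nabla p_2)|\big)dx.
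\end{equation}

By \eqref{sand}, the set $\{|u|<h\}$ does not meet the balls $B_{\ell/2}(z_j)$. On its part in $B_{7/8}$, \eqref{lieb} therefore gives $|\nabla u|\le CR(\ell/4)/\ell$. Since $(1-\alpha)(1+\beta_1)=1$, we have there
\[
Y^2/h\le|\nabla u|^{2+\beta_1}/h\le fM^{o(1)}.
\]
In $B_{7/8}\setminus B_{3/4}$, \eqref{lieb} and \eqref{decay} give $|\nabla p_i|\le C(\|P\|+e^{-c/\ell})$. Also $|A_i(y)|\le C|y|^{1+\beta_1}$. Thus \eqref{last} becomes
\[
c\ep\mu_0f\le fM^{-1+o(1)}\|P\|+C\|P\|^{1+\beta_1}+Ce^{-c/\ell}.
\]
The last term is smaller than every power of $1/M$. Consequently,
\[
\|P\|\ge M^{o(1)}\min\big\{\ep\mu_0M,\ (\ep\mu_0f)^{1/(1+\beta_1)}\big\}.
\]
By the choice of $\ep$, both numbers in the minimum equal $M^{-(2+\tau)/\beta_1+o(1)}$. This proves \eqref{goal}.
\end{proof}

\begin{remark}
(a) The steady equation is invariant under $p(x)\mapsto\varrho\,p(x/\varrho)$. Place rescaled copies of the examples in disjoint balls of radii $2^{-j}$, with $\ep_j\to0$ fast enough. This gives a single bounded open set and a single $\Psi\in H^1(\R^n)$ for which every exponent larger than $\theta_\gamma$ fails.

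(b) For a prescribed list of exponents $\alpha_i$ with $\gamma<(n-2)/n$, and under the Degree Condition, Theorems \ref{thmA} and \ref{thmD} place the best exponent in $[\theta,\theta_\gamma]$. We do not determine it further, nor do we determine the best exponent for energy data on one fixed smooth domain. We also do not know whether the logarithm in Theorem \ref{thmB} is necessary.
\end{remark}

\end{document}
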